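\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools,mathrsfs}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage[bookmarks=true,bookmarksnumbered=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Hom{\operatorname{Hom}}
\def\Ind{\operatorname{Ind}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\As{\mathrm{As}}
\def\bs{\backslash}
\def\mc{\mathcal}

\title[Fourier--Jacobi periods without regularization]{Fourier--Jacobi periods and central $L$-values without regularization: The case of $U(n+2r)\times U(n)$}
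\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a non-zero Fourier--Jacobi period of cusp forms with generic $A$-parameters on skew-hermitian unitary groups, of any co-rank, forces the central Rankin--Selberg $L$-value to be non-zero. The proof computes a single convergent integral, in which a truncated Eisenstein series from a maximal parabolic subgroup is paired with the product of an automorphic form and a theta series. It needs no trace formula, no regularized period and no unramified computation of period integrals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\textbf{Introduction}}

\subsection{General introduction}
Whether an automorphic $L$-function vanishes at its center of symmetry can often be read off from a period integral. For classical groups the expected statement is the global \emph{Gan--Gross--Prasad} (GGP) conjecture \cite{GP,GGP}. This paper concerns its Fourier--Jacobi case for unitary groups, and we begin by recalling the period.

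Let $E/F$ be a quadratic extension of number fields, with adele rings $\A_E$ and $\A$, and write $[H]=H(F)\bs H(\A)$ for an algebraic $F$-group $H$. Fix a non-trivial character $\psi$ of $F\bs\A$ and a character $\mu$ of $E^\times\bs\A_E^\times$ extending the quadratic character of $\A^\times$ attached to $E/F$. Consider non-degenerate skew-hermitian spaces
\[
W_m\subset W_n=X\oplus W_m\oplus X^*,\qquad n=m+2r,
\]
of dimensions $m$ and $n$, where $X$ and $X^*$ are dual isotropic subspaces of dimension $r$ orthogonal to $W_m$. Let $G_m\subset G_n$ be the isometry groups, and let $N_{n,r}$ be the unipotent radical of the stabilizer in $G_n$ of a complete flag in $X$. The group $(N_{n,r}\rtimes G_m)(\A)$ has a generic Weil representation $\nu_{W_m}=\nu_{\psi^{-1},\mu^{-1},W_m}$ with theta series $\Theta_{W_m}(\cdot,f)$; see Section \ref{sec:not}. For cusp forms $\varphi_1$ on $G_n(\A)$ and $\varphi_2$ on $G_m(\A)$, the \emph{Fourier--Jacobi period} is
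\[
\mc{FJ}_{\psi,\mu}(\varphi_1,\varphi_2,f)=\int_{[G_m]}\int_{[N_{n,r}]}\varphi_1(ug)\,\varphi_2(g)\,\Theta_{W_m}(ug,f)\,du\,dg .
\]
The conjecture says that this period is non-zero on a tempered cuspidal representation $\pi_1\boxtimes\pi_2$ exactly when there is no local obstruction and $L(\frac12,BC(\pi_1)\times BC(\pi_2)\otimes\mu^{-1})\neq0$. Here $BC$ is the standard base change, and all $L$-functions in this paper are complete.

Two methods have led from the period to the $L$-value. The first is the comparison of relative trace formulae. It was carried out for $r=0$, under local hypotheses, by Xue \cite{Xue}, and in general by Boisseau, Lu and Xue in a series of three papers (see \cite{BLX1,BLX3}), which for $r>0$ also relies on the unramified computation of \cite{Boi}. Their work proves much more than we do, namely both implications and the Ichino--Ikeda refinement.

The second is the residue method of Jacquet and Rallis \cite{JR}, which Ginzburg, Jiang and Rallis applied to Fourier--Jacobi periods on symplectic and metaplectic groups with cuspidal transfers \cite{GJR,GJLR}. Ichino and Yamana \cite{IY} and Yamana \cite{Y} combined it with regularized periods and removed the cuspidality assumption in co-rank at most one. Haan \cite{H} extended the regularization to non-reductive groups and obtained the theorem below. His proof rests on a mixed truncation, on a computation of twisted Jacquet modules, and on local multiplicity one. The revised version of \cite{H2} reports a gap in the Jacquet module computation and repairs it by further local analysis.

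Our purpose is to give a short proof of this theorem, independent of the results of \cite{H,H2,BLX1,BLX3}.

\begin{main}
Let $n-m=2r\ge0$, and let $\pi_1$ and $\pi_2$ be irreducible cuspidal automorphic representations of $G_n(\A)$ and $G_m(\A)$ whose $A$-parameters are generic. If $\mc{FJ}_{\psi,\mu}$ does not vanish identically on $\pi_1\times\pi_2\times\nu_{W_m}$, then
\[
L\big(\tfrac12,BC(\pi_1)\times BC(\pi_2)\otimes\mu^{-1}\big)\neq0 .
\]
\end{main}

\subsection{Remarks on the proof}

\begin{rem}\label{ec}
As in \cite{H}, $A$-parameters are those of the endoscopic classification \cite{Mok,KMSW}. For $\pi\in\{\pi_1,\pi_2\}$ we use two consequences of genericity.
\begin{enumerate}
\item $BC(\pi)$ is an isobaric sum of distinct unitary cuspidal representations, each of which is conjugate self-dual.
\item If $\tau$ is a conjugate self-dual unitary cuspidal representation of $GL_a(\A_E)$, then at every place $v$ the normalized intertwining operator $N_v(s)$ on $\Ind(\tau_v|\cdot|^s\boxtimes\pi_v)$ is holomorphic and non-zero for $\Re s\ge\frac12$ \cite[Theorem B.2]{JZ}. The normalizing factor is displayed in \eqref{norm}.
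\end{enumerate}
Everything else that we quote belongs to the basic theory of Eisenstein series, Weil representations, and representations and $L$-functions of general linear groups.
\end{rem}

\begin{rem}
Let $\sigma$ be a cuspidal summand of $BC(\pi_2)$, on $GL_a(\A_E)$ say. It suffices to show that the Eisenstein series on $G_{n+2a}$ induced from $\mu\sigma^\vee\boxtimes\pi_1$ has a pole at $s=\frac12$. We pair its Arthur truncation with $\xi\Theta$, where $\Theta$ is a theta series and $\xi$ is a suitable automorphic form on the same group. Three observations make this short.
\begin{enumerate}
\item Write $\Theta=\Theta^0+\Theta^*$, where $\Theta^0$ is the zeroth term in a mixed model. Since $\Theta^*$ decays in the cusp, its unfolded contribution converges \emph{without} truncation and is an invariant trilinear form. This replaces the theory of regularized periods.
\item That trilinear form vanishes because of a single \emph{split} place, where one only has to compare Bernstein--Zelevinsky derivatives. This replaces the Jacquet module computation.
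\item When $r>0$, we take for $\xi$ an absolutely convergent Eisenstein series induced from a residual representation of $G_{m+2a}$. The main term is then the integral of an arbitrary $K$-finite function against a non-zero finite measure. Making it non-zero takes neither root exchange nor an Euler factorization.
\end{enumerate}
\end{rem}

\begin{rem}
Several ingredients are borrowed. Playing a pole at $s=1$ against a pole at $s=\frac12$ is the idea of \cite{GJR}, following \cite{JR}. Treating one summand at a time, and removing the unwanted term by an obstruction at one finite place, comes from \cite{IY,Y}. Taking the summand from the smaller group is the choice made in \cite{H}. Eisenstein series are used to pass to the lowest co-rank in \cite{BPC,BLX3}, by means of an exact unfolding which we do not need. Lemma \ref{local} is a variant of the argument of \cite[\S2]{JPSS}, and is an easy instance of the phenomenon of relevance studied in \cite{GGP2,Ch}.
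\end{rem}

Section \ref{sec:not} fixes notation. Section \ref{sec:loc} proves the local lemma, and Section \ref{sec:eis} collects what we need about Eisenstein series. In Section \ref{sec:crit} we prove a criterion for a pole at $s=\frac12$, and in Section \ref{sec:xi} we construct a form $\xi$ which meets it. The Main Theorem is deduced in Section \ref{sec:main}.

\section{\textbf{General notation}}\label{sec:not}

General linear groups over $E$ are regarded as $F$-groups. We view $\mu$ and $|\cdot|=|\cdot|_E$ as their characters through the determinant. For an $F$-group $H$, let $H(\A)^1$ be the common kernel of the absolute values of its rational characters, and put $[H]^1=H(F)\bs H(\A)^1$. For reductive $H$ we have the usual decomposition $H(\A)=A_H\times H(\A)^1$, with $A_H$ a central real vector group. Cuspidal representations are taken to be trivial on $A_H$; this is automatic for conjugate self-dual ones. The constant term of a function $\mc F$ along a parabolic subgroup $P$ is written $\mc F_P$, and $\|\cdot\|$ is a height as in \cite[I.2.2]{MW}. Induction is normalized.

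Given $a\ge1$, let $Y$ and $Y^*$ be dual isotropic spaces of dimension $a$, and put
\[
W=Y\oplus W_n\oplus Y^*,\qquad W'=Y\oplus W_m\oplus Y^*,\qquad G=U(W)\supset G'=U(W').
\]
Let $P=MU\subset G$ and $P'=M'U'\subset G'$ be the stabilizers of $Y$, so that $M=GL(Y)\times G_n$ and $M'=GL(Y)\times G_m$. Bases of $X$, of $Y$ and of a maximal isotropic subspace of $W_m$, together with dual bases, determine a maximal split torus $A_0$ of $G$. Fix a maximal compact subgroup $K\subset G(\A)$ in good position with respect to $A_0$, and use its intersections with Levi subgroups containing $A_0$. Automorphic forms and global sections are $K$-finite; Schwartz functions need not be.

For $t>0$ let $\alpha_t\in A_M\subset GL(Y)(\A)$ be the element with $|\alpha_t|=t$. Define $d\colon G(\A)\to\mathbb R_{>0}$ by
\[
d(u\alpha_txk)=t\qquad(u\in U(\A),\ x\in M(\A)^1,\ k\in K).
\]
We have $\delta_P(\alpha_t)=t^{n+a}$ and $\delta_{P'}(\alpha_t)=t^{m+a}$.

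For a skew-hermitian space $V$, let $\omega_V$ be the Weil representation of $(\mc H_V\rtimes U(V))(\A)$ attached to $(\psi^{-1},\mu^{-1})$, where $\mc H_V$ is the Heisenberg group, and let $\Theta_V(\cdot,f)$ be its theta series. Suppose that $V=Z\oplus V_0\oplus Z^*$ with $Z,Z^*$ dual isotropic subspaces, and let $U_Z$ be the unipotent radical of the stabilizer of $Z$. In the mixed model, $f\in\omega_V$ is a Schwartz function on $Z^*(\A)$ with values in $\omega_{V_0}$, and (see \cite{Ku})
\begin{align}
\Theta_V(g,f)&=\sum_{y\in Z^*(F)}\Theta_{V_0}\big(1,(\omega_V(g)f)(y)\big),\label{w1}\\
(\omega_V(hg_0)f)(y)&=\mu^{-1}(h)\,|h|^{1/2}\,\omega_{V_0}(g_0)f(h^*y),&&h\in GL(Z)(\A),\ g_0\in U(V_0)(\A),\label{w2}\\
(\omega_V(u)f)(y)&=\omega_{V_0}(\iota_y(u))f(y),&&u\in U_Z(\A).\label{w3}
\end{align}
Here $*$ denotes the adjoint, and $\iota_y(u)=(b^*y,\frac12\Tr_{E/F}(cy,y))\in\mc H_{V_0}(\A)$ if $u$ has coordinates $b\in\Hom(V_0,Z)$ and $c\in\mathrm{Herm}(Z^*,Z)$. In particular $\iota_0$ is trivial.

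We use this model twice. First, $N_{n,r}=U_X\rtimes\mc N$ with $\mc N$ maximal unipotent in $GL(X)$. The representation $\nu_{W_m}$ acts on the space of $\omega_{W_m}$, and its theta series are
\begin{equation}\label{nu}
\Theta_{W_m}(uhg,f)=\psi_{\mc N}(h)^{-1}\,\Theta_{W_m}(\iota_{y_0}(u)g,f)\qquad(u\in U_X(\A),\ h\in\mc N(\A),\ g\in G_m(\A)),
\end{equation}
where $\psi_{\mc N}$ is a generic character and $y_0\in X^*(F)$ is the last vector of the basis dual to the flag.

Second, for $V=W$ and $Z=Y$ we write $\omega=\omega_W$ and
\[
\Theta=\Theta_W=\Theta^0+\Theta^*,
\]
where $\Theta^0$ is the term $y=0$ of \eqref{w1}. Both $\Theta^0(g,f)$ and $\Theta^*(g,f)$ depend only on $\omega(g)f$. By \eqref{w2} and \eqref{w3},
\begin{equation}\label{th0}
\Theta^0(uhg_0,f)=\mu^{-1}(h)\,|h|^{1/2}\,\Theta_{W_n}(g_0,f(0))\qquad(u\in U(\A),\ h\in GL(Y)(\A),\ g_0\in G_n(\A)).
\end{equation}
Hence $\Theta^0$ and $\Theta^*$ are left $P(F)$-invariant.

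\begin{lem}\label{decay}
Let $g=u\alpha_txk$, with $u$ in a fixed compact subset of $U(\A)$, $x$ in a fixed Siegel set of $M(\A)^1$, and $k\in K$.
\begin{enumerate}
\item $\Theta^0(g,f)$ and $\Theta^*(g,f)$ are $O(\|g\|^{B_0})$, with an exponent $B_0$ independent of $f$.
\item For every $B>0$ there is $B'$ such that $\Theta^*(g,f)=O(t^{-B}\|x\|^{B'})$ for $t\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The finite part of $g$ stays in a compact set, so for given $f$ the theta sums run over a fixed lattice. The archimedean Weil representation has moderate growth: each Schwartz seminorm of $\omega(g)f$ is bounded by a power of $\|g\|$, with exponent depending only on the seminorm. A single seminorm controls all lattice sums, and (i) follows.

For (ii), write $g=\alpha_tg_1$ with $g_1=(\alpha_t^{-1}u\alpha_t)xk$. As $\alpha_t^{-1}u\alpha_t$ is bounded for $t\ge1$, every seminorm of $\omega(g_1)f$ is bounded by a power of $\|x\|$. By \eqref{w2}, $\alpha_t$ multiplies by $t^{1/2}$ and dilates the archimedean part of $y$ by a fixed positive power of $t$. Only lattice points with $y\ne0$ occur in $\Theta^*$, which gives (ii).
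\end{proof}

Multiplication by a $K$-finite function on $Q(\A)\bs G(\A)$ preserves every representation induced from a parabolic subgroup $Q$. We will combine this with the following observation.

\begin{lem}\label{beta}
Let $H$ be a closed subgroup of $G(\A)$ and let $\kappa\neq0$ be a finite complex Radon measure on $(H\cap Q(\A))\bs H$. Then $\int\beta\,d\kappa\ne0$ for some smooth $K$-finite function $\beta$ on $Q(\A)\bs G(\A)$.
\end{lem}

\begin{proof}
Some compact set has non-zero $\kappa$-measure, and the map $(H\cap Q(\A))\bs H\to Q(\A)\bs G(\A)$ is continuous and injective. So the image of $\kappa$ is a non-zero measure. The target is a homogeneous space of $K$, on which $K$-finite functions are uniformly dense in the continuous functions by the Peter--Weyl theorem.
\end{proof}

\section{\textbf{Trilinear forms at a split place}}\label{sec:loc}

In this section $GL_N$ stands for $GL_N(F_v)$ with $v$ finite, $|\cdot|$ is the absolute value of $F_v$, and $\times$ is parabolic induction. Let $\mc P_N$ be the mirabolic subgroup. We recall the following facts about the derivatives $\Pi^{(j)}$, $0\le j\le N$, of a smooth representation $\Pi=\Pi^{(0)}$ of finite length \cite[\S\S3--4]{BZ}.
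\begin{itemize}
\item[(D1)] The functor $\Pi\mapsto\Pi^{(j)}$ is exact and preserves finite length. The cuspidal support of an irreducible subquotient of $\Pi^{(j)}$ is part of that of an irreducible subquotient of $\Pi$.
\item[(D2)] $(\Pi_1\times\Pi_2)^{(j)}$ has a filtration with graded pieces $\Pi_1^{(i)}\times\Pi_2^{(j-i)}$. The first derivative of a character is a character, and its higher derivatives vanish.
\item[(D3)] $\Pi|_{\mc P_N}$ has a filtration with graded pieces $(\Phi^+)^{j-1}\Psi^+(\Pi^{(j)})$, $1\le j\le N$. There is a non-zero $\mc P_N$-invariant pairing between $(\Phi^+)^{i-1}\Psi^+(\varrho)$ and $(\Phi^+)^{j-1}\Psi^+(\varrho')$ only if $i=j$ and there is a non-zero $GL_{N-j}$-invariant pairing between $\varrho$ and a twist of $\varrho'$ by a character \cite[3.5, 3.7]{BZ}.
\end{itemize}

\begin{defn}
A \emph{linked pair} is a pair $\{\chi,\chi|\cdot|\}$ of characters of $F_v^\times$. A representation $\Xi$ of $GL_N$ is \emph{linked} if it has finite length and, for every $j\ge0$, the cuspidal support of every irreducible subquotient of $\Xi^{(j)}$ contains a linked pair.
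\end{defn}

The cuspidal support of a character of $GL_3$ or $GL_2$ contains a linked pair. So, by (D2), characters of $GL_3$ are linked. By (D1) and (D2), the class of linked representations is closed under subquotients, finite direct sums, and products on either side with arbitrary representations of finite length.

\begin{lem}\label{local}
Let $\Xi$ be a linked representation of $GL_N$. Let $\Pi$ be a representation of $GL_N$ of finite length, none of whose irreducible subquotients has a linked pair in its cuspidal support. Let $\omega_v$ be a twist by a character of the natural representation of $GL_N$ on $C_c^\infty(F_v^N)$. Then
\[
\Hom_{GL_N}(\Pi\otimes\Xi\otimes\omega_v,\CC)=0 .
\]
\end{lem}

\begin{proof}
The hypothesis on $\Pi$ is insensitive to twists, so we absorb all characters of the determinant into $\Pi$. The representation $C_c^\infty(F_v^N)$ is an extension of the trivial representation by $C_c^\infty(F_v^N\smallsetminus\{0\})$, which is compactly induced from the trivial character of $\mc P_N$. A non-zero invariant trilinear form is non-zero on the subrepresentation or factors through the quotient. In both cases, using Frobenius reciprocity in the first, we get a non-zero $\mc P_N$-invariant pairing between $\Pi$ and $\Xi$.

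By (D3), there is then a non-zero invariant pairing between $\Xi^{(j)}$ and a twist of $\Pi^{(j)}$ for some $j$. Thus an irreducible subquotient of $\Pi^{(j)}$ is a twist of the contragredient of an irreducible subquotient of $\Xi^{(j)}$, and so its cuspidal support contains a linked pair. By (D1) this contradicts the hypothesis on $\Pi$.
\end{proof}

\section{\textbf{Eisenstein series and a residual representation}}\label{sec:eis}

Let $\tau$ be a conjugate self-dual unitary cuspidal representation of $GL_a(\A_E)=GL(Y)(\A)$. We state the facts below for $(G,P)$ and $\pi=\pi_1$. They hold equally for $(G',P')$ and $\pi=\pi_2$.

Let $\mathscr A(\tau,\pi)$ be the usual realization of $\Ind_P^G(\tau\boxtimes\pi)$ in functions on $U(\A)M(F)\bs G(\A)$, and put $\phi_s=d^s\phi$ for $\phi\in\mathscr A(\tau,\pi)$. The series
\[
E(g,\phi,s)=\sum_{\gamma\in P(F)\bs G(F)}\phi_s(\gamma g)
\]
converges for $\Re s\gg0$ and continues meromorphically. Its constant terms along proper parabolic subgroups not conjugate to $P$ vanish, and
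\begin{equation}\label{ct}
E_P(\cdot,\phi,s)=\phi_s+(M(s)\phi)_{-s},\qquad M(s)\phi\in\mathscr A(\tau,\pi).
\end{equation}
Here $M(s)\phi$ is a meromorphic function with values in a finite-dimensional space, and it has the same poles as $E(\cdot,\phi,s)$, with the same orders \cite[II.1.7, IV.1.8--9]{MW}. For large $T$, Arthur's truncation
\begin{equation}\label{trunc}
\Lambda^TE(g,\phi,s)=E(g,\phi,s)-\sum_{\substack{\gamma\in P(F)\bs G(F)\\ d(\gamma g)>T}}E_P(\gamma g,\phi,s)
\end{equation}
is rapidly decreasing on $[G]$, locally uniformly in $s$ away from the poles (\cite[Lemma 1.4]{A}, \cite[I.2.13]{MW}).

The next proposition is well known (cf.\ \cite[Proposition 5.3]{IY}, \cite[Proposition 5.2]{JZ}). We recall the argument.

\begin{prop}\label{poles}
\leavevmode
\begin{enumerate}
\item If $\tau$ is an isobaric summand of $BC(\pi)$, then $M(s)$ has a simple pole at $s=1$.
\item If $M(s)$ has a pole at $s=\frac12$, then $L(\frac12,\tau\times BC(\pi)^\vee)\neq0$.
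\end{enumerate}
\end{prop}

\begin{proof}
With $\As$ the appropriate one of the two Asai representations $\As^\pm$, and with $\epsilon(s)$ an entire function without zeros,
\begin{equation}\label{norm}
M(s)=\frac{L(s,\tau\times BC(\pi)^\vee)\,L(2s,\tau,\As)}{\epsilon(s)\,L(s+1,\tau\times BC(\pi)^\vee)\,L(2s+1,\tau,\As)}\ \bigotimes_vN_v(s).
\end{equation}
By Remark \ref{ec}(ii), in $\Re s\geq\frac12$ the operator $M(s)$ has the same poles as the scalar factor.

For cuspidal $\tau'$, the function $L(s,\tau\times\tau'^\vee)$ has no zero in $\Re s\ge1$. It is entire if $\tau\not\simeq\tau'$, and otherwise its only poles are simple ones at $s=0,1$ (\cite{JS,Sh}, \cite[Appendice]{MW2}). Neither of the functions $L(s,\tau,\As^\pm)$ vanishes at $s=1$, by \cite[Theorem 5.1]{Sh}, or at $s=2,3$, where the partial Euler products converge absolutely by \cite{LRS}. Their product is $L(s,\tau\times\tau^\vee)$. So each is holomorphic at $s=2,3$ and has at most a simple pole at $s=1$. Both assertions now follow from \eqref{norm} and Remark \ref{ec}(i).
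\end{proof}

If a finite place $v$ splits into places $v_1,v_2$ of $E$, we use $v_1$ to identify our unitary groups over $F_v$ with general linear groups. Since $W\otimes_FF_v$ is the sum of two $G(F_v)$-stable Lagrangians, the local component $\omega_v$ of $\omega$ is as in Lemma \ref{local}, with $N=n+2a$. Since $\tau_{v_2}^\vee\simeq\tau_{v_1}$,
\begin{equation}\label{split}
\Ind(\tau|\cdot|^s\boxtimes\pi)_v\simeq\tau_{v_1}|\cdot|^s\times\pi_v\times\tau_{v_1}|\cdot|^{-s}.
\end{equation}
Call such a place $v$ \emph{good} if $\mu$, $BC(\pi_1)$ and $BC(\pi_2)$ are unramified above $v$ and $\pi_{i,v}\simeq BC(\pi_i)_{v_1}$ for $i=1,2$. There are infinitely many split places, and almost all of them are good.

\begin{lem}\label{res}
Let $\sigma$ be a cuspidal isobaric summand of $BC(\pi_2)$, on $GL_a(\A_E)$. There is an irreducible space $\mc E$ of automorphic forms on $G'(\A)$ with the following properties.
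\begin{enumerate}
\item The constant terms of $\mc E$ along proper parabolic subgroups not conjugate to $P'$ vanish.
\item The map $\eta\mapsto\delta_{P'}^{-1/2}\eta_{P'}|_{M'(\A)}$ takes $\mc E$ onto $\sigma|\cdot|^{-1}\boxtimes\pi_2$.
\item The local component $\mc E_v$ is linked for some good place $v$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{poles}(i), the Eisenstein series on $G'$ induced from $\sigma\boxtimes\pi_2$ has non-zero residues at $s=1$. They satisfy (i), and their constant terms along $P'$ lie in $\Ind(\sigma|\cdot|^{-1}\boxtimes\pi_2)$. By Langlands' criterion \cite[I.4.11]{MW} they are square integrable, so they span a semisimple module. Let $\mc E$ be an irreducible summand on which $\eta\mapsto\eta_{P'}$ is non-zero, hence injective. The image in (ii) is a non-zero submodule of an irreducible module, which proves (ii).

Let $v$ be a good place at which $\mc E_v$ is unramified, and let $\chi$ be a character in the cuspidal support of $\sigma_{v_1}$. Then $\chi$ also lies in the cuspidal support of $\pi_{2,v}$. By \eqref{split}, the cuspidal support of $\mc E_v$ therefore has the form
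\[
\{\chi|\cdot|^{-1},\ \chi,\ \chi|\cdot|,\ \chi_4,\dots,\chi_{m+2a}\}.
\]
An irreducible unramified representation is determined by its cuspidal support. So $\mc E_v$ is the unramified subquotient of $(\chi\circ\det_{GL_3})\times\chi_4\times\dots\times\chi_{m+2a}$, and it is linked.
\end{proof}

\section{\textbf{A criterion for a pole}}\label{sec:crit}

In this section and the next, fix $\sigma$, $\mc E$ and $v$ as in Lemma \ref{res}. Put $\tau=\mu\sigma^\vee$, which is again conjugate self-dual.

\begin{thm}\label{crit}
Suppose that there is an automorphic form $\xi$ on $G(\A)$ with the following properties.
\begin{itemize}
\item[(a)] The representation $\Xi$ of $G(F_v)$ generated by $\xi$ is linked.
\item[(b)] $\xi_P=\sum_{\lambda}\xi_\lambda$, where $\lambda$ runs over a finite subset of $\CC\smallsetminus\{0\}$ containing $-1$, and
\[
\xi_\lambda(\alpha_tg)=\delta_P(\alpha_t)^{1/2}\,t^\lambda\,\xi_\lambda(g).
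\]
\item[(c)] For some $\varphi_\sigma\in\sigma$, $\varphi_1\in\pi_1$ and $f_1\in\omega_{W_n}$,
\[
\int_{[GL(Y)]^1}\int_{[G_n]}\xi_{-1}(hg)\,\overline{\varphi_\sigma(h)}\,\varphi_1(g)\,\Theta_{W_n}(g,f_1)\,dg\,dh\neq0 .
\]
\end{itemize}
Then $E(\cdot,\phi,s)$ has a pole at $s=\frac12$ for some $\phi\in\mathscr A(\tau,\pi_1)$.
\end{thm}

Let $\phi\in\mathscr A(\tau,\pi_1)$ and $f\in\omega$, and let $\mc F$ be the product of an element of $\Xi$ with one of $\Theta(\cdot,f)$, $\Theta^0(\cdot,f)$, $\Theta^*(\cdot,f)$. Put
\[
c(t;\phi,\mc F)=\delta_P(\alpha_t)^{-1/2}\int_K\int_{[M]^1}\int_{[U]}\phi(xk)\,\mc F(u\alpha_txk)\,du\,dx\,dk .
\]
The function $x\mapsto\phi(xk)$ is rapidly decreasing, and all elements of $\Xi$ have moderate growth with a common exponent. By Lemma \ref{decay}(i), $c(t;\phi,\mc F)$ is therefore continuous in $t$ and is $O(t^{s_0}+t^{-s_0})$, even with absolute values inside the integral. Here $s_0>0$ depends only on $\xi$. For suitably normalized measures, the Iwasawa decomposition gives
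\begin{equation}\label{iwa}
\int_{P(F)\bs G(\A)}\phi(g)\,\mc F(g)\,e(d(g))\,dg=\int_0^\infty c(t;\phi,\mc F)\,e(t)\,\frac{dt}t
\end{equation}
for every function $e$ for which the left side converges absolutely.

\begin{lem}\label{van}
Under hypothesis \textup{(a)}, we have $c(t;\phi,\xi\Theta^*(\cdot,f))=0$ for all $t$, $\phi$ and $f$.
\end{lem}

\begin{proof}
For $\xi'\in\Xi$ consider
\[
Z(\phi_s,\xi',f)=\int_{P(F)\bs G(\A)}\phi_s(g)\,\xi'(g)\,\Theta^*(g,f)\,dg .
\]
The part $d(g)\le1$ converges absolutely for $\Re s>s_0$. The part $d(g)\ge1$ converges absolutely for every $s$, by Lemma \ref{decay}(ii) and the rapid decay of $\phi$ on $[M]^1$. Thus for $\Re s>s_0$ we have a $G(F_v)$-invariant trilinear form on $\Ind(\tau|\cdot|^s\boxtimes\pi_1)\times\Xi\times\omega$.

The cuspidal supports of $\tau_{v_1}$ and $\pi_{1,v}$ consist of characters whose real exponents lie in $(-\frac12,\frac12)$, by the bound of Jacquet and Shalika \cite{JS}. Hence for $\Re s>2$ the cuspidal support of \eqref{split}, with $\pi=\pi_1$, contains no linked pair. We may assume that $f=f_v\otimes f^v$. Lemma \ref{local}, applied with $f^v$ fixed and with $\Pi$ the $G(F_v)$-module generated by $\phi_s$, shows that $Z(\phi_s,\xi,f)=0$ for $\Re s>\max(s_0,2)$. By \eqref{iwa}, the Mellin transform of the continuous function $c(\cdot\,;\phi,\xi\Theta^*(\cdot,f))$ vanishes on a half-plane of absolute convergence. So this function is zero.
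\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Choose $f\in\omega$ with $f(0)=f_1$. By \eqref{th0}, $\Theta^0(u\alpha_tg,f)=t^{1/2}\Theta^0(g,f)$. Lemma \ref{van} and (b) therefore give, for every $\phi\in\mathscr A(\tau,\pi_1)$,
\begin{equation}\label{exp}
c(t;\phi,\xi\Theta(\cdot,f))=\sum_\lambda t^{\lambda+\frac12}J_\lambda(\phi),\qquad
J_\lambda(\phi)=\int_K\int_{[M]^1}\phi(xk)\,\xi_\lambda(xk)\,\Theta^0(xk,f)\,dx\,dk .
\end{equation}

We first arrange that $J_{-1}(\phi)\neq0$. Take $\phi$ whose restriction to $M(\A)^1$ is $\mu\overline{\varphi_\sigma}\otimes\varphi_1$. The inner integral in $J_{-1}(\phi)$ is a continuous function of $k\in(K\cap P(\A))\bs K$. By \eqref{th0} its value at $k=1$ is the integral in (c). By Lemma \ref{beta} with $H=K$ and $Q=P$, we have $J_{-1}(\phi)\ne0$ after replacing $\phi$ by a suitable $\beta\phi$.

For $\Re s\gg0$, \eqref{ct} and \eqref{trunc} show that $\Lambda^TE(\cdot,\phi,s)$ is the sum over $P(F)\bs G(F)$ of the left translates of
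\[
\phi_s\,\mathbf 1_{d\le T}-(M(s)\phi)_{-s}\,\mathbf 1_{d>T}.
\]
For $\Re s>s_0$ both terms are absolutely integrable against $\xi\Theta(\cdot,f)$ over $P(F)\bs G(\A)$. Unfolding, and using \eqref{iwa} and \eqref{exp}, we obtain
\begin{equation}\label{key}
\int_{[G]}\Lambda^TE(g,\phi,s)\,\xi(g)\,\Theta(g,f)\,dg
=\sum_\lambda\left(\frac{T^{s+\lambda+\frac12}}{s+\lambda+\frac12}\,J_\lambda(\phi)-\frac{T^{-s+\lambda+\frac12}}{s-\lambda-\frac12}\,J_\lambda(M(s)\phi)\right).
\end{equation}
The left side is holomorphic wherever $E(\cdot,\phi,s)$ is, and the identity persists by analytic continuation.

Suppose that $E(\cdot,\phi,s)$ is holomorphic at $s=\frac12$. Then so are $M(s)\phi$ and the left side of \eqref{key}. As $\lambda=0$ does not occur, exactly one term on the right has a pole at $s=\frac12$, namely $T^{s-\frac12}J_{-1}(\phi)/(s-\frac12)$. This is a contradiction.
\end{proof}

\section{\textbf{Construction of the auxiliary automorphic form}}\label{sec:xi}

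\begin{thm}\label{exist}
If $\mc{FJ}_{\psi,\mu}(\varphi_1,\varphi_2,f)\ne0$ for some $\varphi_1\in\pi_1$, $\varphi_2\in\pi_2$ and $f\in\nu_{W_m}$, then there is an automorphic form $\xi$ satisfying \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{crit}.
\end{thm}

Fix $\varphi_\sigma\in\sigma$ of norm one in $L^2([GL(Y)]^1)$. By Lemma \ref{res}(ii), there is $\eta\in\mc E$ with
\begin{equation}\label{eta}
\eta_{P'}|_{M'(\A)^1}=\varphi_\sigma\otimes\varphi_2 .
\end{equation}
If $r=0$, then $G=G'$ and $\xi=\eta$ has all three properties, the integral in (c) being the period itself. From now on let $r>0$.

Given a decomposition $X=X_1\oplus\dots\oplus X_q$ into blocks of the chosen basis, put $L=\prod_iGL(X_i)$. Let $R\subset G_n$ and $Q\subset G$ be the stabilizers of the flag $X_1\subset X_1\oplus X_2\subset\dots\subset X$. Their Levi subgroups are $L\times G_m$ and $L\times G'$, and we write $U_R\subset U_Q$ for their unipotent radicals.

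\begin{lem}\label{comp}
After replacing $\varphi_1$ by another vector of $\pi_1$, we can find $f_1\in\omega_{W_n}$, a decomposition of $X$ as above, an irreducible cuspidal representation $\rho$ of $L(\A)$ and $\varphi_\rho\in\rho$ such that, with $\Psi=\varphi_1\,\Theta_{W_n}(\cdot,f_1)$, the continuous function
\[
C(b)=\int_{[L]^1}\int_{[G_m]}\Psi_R(blg)\,\varphi_\rho(l)\,\varphi_2(g)\,dg\,dl,\qquad b\in A_L,
\]
is not identically zero.
\end{lem}

\begin{proof}
The group $\mc N$ commutes with $G_m$. By \eqref{nu} and Fubini's theorem, there is $h_0\in\mc N(\A)$ with
\[
\int_{[G_m]}\int_{[U_X]}\varphi_1(ugh_0)\,\varphi_2(g)\,\Theta_{W_m}(\iota_{y_0}(u)g,f)\,du\,dg\ne0 .
\]
Choose a Schwartz function $f'$ on $X^*(\A)$ which is $1$ at $y_0$ and $0$ at the other points of the discrete set $X^*(F)$. Put $f_1=\omega_{W_n}(h_0)^{-1}(f'\otimes f)$. By \eqref{w1}--\eqref{w3}, $\Theta_{W_n}(ugh_0,f_1)=\Theta_{W_m}(\iota_{y_0}(u)g,f)$. Hence the bounded smooth function
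\[
h\longmapsto\int_{[G_m]}\int_{[U_X]}\Psi(ugh)\,\varphi_2(g)\,du\,dg
\]
on $[GL(X)]$ is non-zero at $h_0$.

A non-zero continuous function of moderate growth has a non-zero cuspidal component along some standard parabolic subgroup, possibly the whole group \cite[I.3.4]{MW}. That is, for some standard Levi subgroup $L$, some $b\in A_L$ and some $k\in K\cap GL(X)(\A)$, the constant term of our function, evaluated at $blk$, has a non-zero integral over $l\in[L]^1$ against a cusp form. We may take this cusp form in an irreducible $\rho$. Translating $\varphi_1$ and $f_1$ by $k$ gives the lemma.
\end{proof}

For $z\in\CC^q$ and $l=(l_i)\in L(\A)$, put $|l|^z=\prod_i|l_i|^{z_i}$. Realize $\Ind_Q^G(\rho\boxtimes\mc E)$ in functions $\Phi$ on $U_Q(\A)Q(F)\bs G(\A)$, and let $\Phi_z\in\Ind_Q^G(\rho|\cdot|^z\boxtimes\mc E)$ be the corresponding flat section. We consider
\begin{equation}\label{xi}
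\xi(g)=\sum_{\gamma\in Q(F)\bs G(F)}\Phi_z(\gamma g)
\end{equation}
only for $z$ in a tube $\mc D$, over a distant translate of the positive chamber, in which the series converges absolutely and defines an automorphic form \cite[II.1.5]{MW}. Let us recall the majorant. Let $P_0\subset Q$ be a minimal parabolic subgroup, with Harish-Chandra map $H_0$. Since the forms in $\rho\boxtimes\mc E$ have moderate growth, for $z\in\mc D$ there is a real $\Lambda$ in Godement's range of convergence such that
\begin{equation}\label{maj}
|\Phi_z(g)|\ll\Phi^+(g):=\sum_{\gamma\in P_0(F)\bs Q(F)}e^{\langle\Lambda,H_0(\gamma g)\rangle}.
\end{equation}
The sum of $\Phi^+$ over $Q(F)\bs G(F)$ is a convergent Eisenstein series, so it has moderate growth. Moreover $\Phi^+$ changes by a bounded factor under right translation by elements of a compact set.

For $w\in Q(F)\bs G(F)/P(F)$, let $\xi^w$ be the constant term along $P$ of the part of \eqref{xi} with $\gamma\in Q(F)wP(F)$. Thus $\xi_P$ is the finite sum of the $\xi^w$.

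\begin{lem}\label{expo}
There are affine functions $\lambda_w(z)$, independent of $\Phi$, such that
\[
\xi^w(\alpha_tg)=\delta_P(\alpha_t)^{1/2}\,t^{\lambda_w(z)}\,\xi^w(g).
\]
Here $\lambda_1=-1$, and $\lambda_w$ is non-constant for $w\ne1$.
\end{lem}

\begin{proof}
Choose representatives $w$ normalizing $A_0$. The usual unfolding (see \cite[II.1.7]{MW}, or the geometric lemma of \cite{BL}) gives
\[
\xi^w(g)=\sum_{\gamma\in(M\cap w^{-1}Qw)(F)\bs M(F)}\ \int_{(U\cap w^{-1}Qw)(\A)\bs U(\A)}\Phi_z^w(wu\gamma g)\,du,
\]
where $\Phi^w_z$ is the constant term of $\Phi_z$ along the parabolic subgroup $wPw^{-1}\cap(L\times G')$ of $L\times G'$. The isotropic space $wY$ is the direct sum of its intersections with $W'$, with the $X_i$ and with the dual blocks $X_i^*$, and this parabolic subgroup is the stabilizer of these intersections. By the cuspidality of $\rho$ and Lemma \ref{res}(i), $\Phi_z^w$ vanishes, and there is nothing to prove, unless one of two cases occurs.

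In the first case $wY\subset W'$. By Witt's theorem the double coset is then trivial, and we take $w=1$. By Lemma \ref{res}(ii), $\Phi^1_z(\alpha_tg)=t^{\frac{m+a}2-1}\Phi^1_z(g)$. Conjugation by $\alpha_t$ on $(U\cap Q)\bs U\simeq\Hom(X,Y)$ has modulus $t^r$. As $\frac{m+a}2+r=\frac{n+a}2$, we get $\lambda_1=-1$.

In the second case $wY$ is a sum of some of the blocks $X_i$ and $X_i^*$. Being isotropic, it never contains both $X_i$ and $X_i^*$. Put $\varepsilon_i=1$, $-1$ or $0$ according as it contains $X_i$, $X_i^*$ or neither. Then $w\alpha_tw^{-1}\in A_L$, and the same change of variables gives the assertion with an affine function $\lambda_w$ whose linear part is $a^{-1}\sum_i\varepsilon_i(\dim X_i)z_i\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Take the data of Lemma \ref{comp}, and choose $\Phi$ whose restriction to $(L\times G')(\A)$ is $\delta_Q^{1/2}(\varphi_\rho\otimes\eta)$. We shall take for $\xi$ the series \eqref{xi} formed with $\beta\Phi_z$, for a suitable $z\in\mc D$ and a suitable $K$-finite function $\beta$ on $Q(\A)\bs G(\A)$.

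Property (a) holds for every choice. Indeed, the local component at $v$ of $\Ind_Q^G(\rho|\cdot|^z\boxtimes\mc E)$ is a product of $\mc E_v$ with representations of finite length, so it is linked, and $\Xi$ is a subquotient of a finite sum of copies of it.

Define a rapidly decreasing function $\varphi$ on $[P]^1$ by
\[
\varphi(uhg)=\overline{\varphi_\sigma(h)}\,\Psi(g)\qquad(u\in U(\A),\ h\in GL(Y)(\A)^1,\ g\in G_n(\A)),
\]
and put
\[
S=P(\A)^1\cap Q(\A)=(U\cap Q)(\A)\rtimes\big(GL(Y)(\A)^1\times R(\A)\big).
\]
Unfolding the definition of $\xi^1$, we find
\begin{equation}\label{unf}
\int_{[M]^1}\varphi(x)\,\xi^1(x)\,dx=\int_{(P\cap Q)(F)\bs P(\A)^1}\varphi(p)\,\beta(p)\,\Phi_z(p)\,dp=\int_{S\bs P(\A)^1}\beta(p)\,j_z(p)\,dp,
\end{equation}
where, with $dp'$ a left Haar measure on $S$,
\[
j_z(p)=\int_{(P\cap Q)(F)\bs S}\varphi(p'p)\,\Phi_z(p'p)\,dp' .
\]
The function $j_z$ transforms under $S$ by the modulus character, so that $j_z(p)\,dp$ is a measure on $S\bs P(\A)^1$.

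The middle integral in \eqref{unf} still converges when $\Phi_z$ is replaced by the majorant $\Phi^+$ of \eqref{maj}, $\beta$ by $1$, and $\varphi$ by a large negative power of the height on $[M]^1$. This justifies the unfolding and shows that $j_z(p)\,dp$ is finite. By Fubini's theorem the majorized integral for $j_z(p)$ converges for some $p$. Both majorants change by bounded factors under right translation by compact sets, so it converges for all $p$, and $j_z$ is continuous by dominated convergence.

We now compute $j_z(1)$. We have $U\cap Q=(U\cap U_Q)U'$. The function $\varphi$ is left $U(\A)$-invariant and $\Phi_z$ is left $U_Q(\A)$-invariant. Hence integration over $[U\cap Q]$ replaces $\eta$ by $\eta_{P'}$, and integration over $[U_R]$ then replaces $\Psi$ by $\Psi_R$. By \eqref{eta} the integral over $[GL(Y)]^1$ is $1$. What remains is
\[
j_z(1)=\int_{A_L}C(b)\,|b|^{z+z_0}\,db,
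\]
where the fixed vector $z_0\in\mathbb R^q$ accounts for the modulus characters. This Mellin transform converges absolutely on $\mc D$, so it is holomorphic there. It is not identically zero, because $C\ne0$.

By Lemma \ref{expo} we can therefore fix $z\in\mc D$ such that $j_z(1)\ne0$ and $\lambda_w(z)\notin\{0,-1\}$ for all $w\neq1$. For this $z$ and every $\beta$, property (b) holds with $\xi_{-1}=\xi^1$, so that \eqref{unf} is the integral in (c). Since $j_z$ is continuous and $j_z(1)\ne0$, the measure $j_z(p)\,dp$ is non-zero. Lemma \ref{beta} with $H=P(\A)^1$ provides a $\beta$ for which \eqref{unf} does not vanish, and (c) holds.
\end{proof}

\section{\textbf{Proof of the Main Theorem}}\label{sec:main}

\begin{proof}
Write $BC(\pi_2)=\sigma_1\boxplus\dots\boxplus\sigma_\ell$ as in Remark \ref{ec}(i), and fix $i$. By Theorems \ref{exist} and \ref{crit} with $\sigma=\sigma_i$, the Eisenstein series induced from $\mu\sigma_i^\vee\boxtimes\pi_1$ has a pole at $s=\frac12$. Proposition \ref{poles}(ii) gives $L(\frac12,\mu\sigma_i^\vee\times BC(\pi_1)^\vee)\ne0$, and the functional equation turns this into $L(\frac12,BC(\pi_1)\times\mu^{-1}\sigma_i)\ne0$. The product of these values over $1\le i\le\ell$ is $L(\frac12,BC(\pi_1)\times BC(\pi_2)\otimes\mu^{-1})$, which is therefore non-zero.
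\end{proof}

\end{document}
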